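\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[width=16.00cm, height=24.00cm, left=2.50cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\allowdisplaybreaks

\title{Pluripolar sets of uniqueness for the ball and polydisc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that potential theory does not determine the peak sets or the boundary sets of uniqueness in several complex variables. The boundary of every bounded domain of class $C^2$ in $\C^n$, $n\geq 2$, contains a compact set of uniqueness which is pluripolar, has Hausdorff dimension at most one and is null for every Jensen measure of every point of the domain. On the bidisc we find such a set inside the torus. It meets every bi-Lipschitz graph in a null set, and its potential is Lipschitz for the Poincar\'e metric. As a consequence we get a holomorphic function $f$ on the bidisc such that $e^{|f|}$ has a plurisuperharmonic majorant while $\log^+|f|$ has no pluriharmonic one.
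\end{abstract}

\section{Introduction}

For a bounded domain $D\subset\C^n$, the algebra $A(D)$ consists of the continuous functions on $\overline D$ that are holomorphic in $D$. A compact set $K\subset\partial D$ is a \emph{peak set} if some $f\in A(D)$ satisfies $f=1$ on $K$ and $|f|<1$ on $\overline D\setminus K$. It is a \emph{set of uniqueness} if $0$ is the only function of $A(D)$ that vanishes on it. No set has both properties. In the unit disc $\D$, by classical theorems of Fatou and of F. and M. Riesz, the peak sets are the compact sets of length zero, and all other compact subsets of the circle $\T$ are sets of uniqueness.

Describing these sets in several variables is an old problem (see \cite[Chapter~6]{rudinpoly} and \cite[Chapter~10]{rudinball}). There is an abstract criterion: a compact subset of the sphere, or of the torus $\T^n$, is a peak set for the ball or the polydisc if and only if it is null for every measure that annihilates the algebra. In the ball it is enough to test the representing measures of the origin. Concrete sufficient conditions were given, among others, by Forelli \cite{forelli}, by Davie and {\O}ksendal \cite{davieoksendal} and by Rudin \cite{rudinC1}. In particular, compact sets of length zero are peak sets.

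The classical way to prove that a set is large uses subharmonicity. One attaches analytic discs to the set and applies Jensen's inequality, as in the boundary uniqueness theorems of Pinchuk \cite{pinchuk} and Sadullaev \cite{sadullaev}. Such an argument shows that $K$ is charged by a \emph{Jensen measure} of some point $a\in D$, that is, by a probability measure $\sigma$ on $\overline D$ such that
\begin{equation}\label{jensen}
\log|f(a)|\le\int\log|f|\,d\sigma\qquad\text{for every } f\in A(D).
\end{equation}
These measures are dual to plurisubharmonic functions \cite{gamelin}. On the ball and the polydisc they are the limits of the boundary measures of analytic discs \cite{buschachermayer,poletsky}.

We ask whether this is the only obstruction. Must a compact subset of the sphere or of the torus be a peak set if it is null for all Jensen measures of all points of the domain? A positive answer would turn the abstract criterion into a potential theoretic one. We have not found the question recorded as a formal conjecture, but there are reasons to expect that answer. It is correct for $n=1$. Moreover, by a theorem of Bishop \cite{bishop}, a compact set that carries the whole of a representing measure of a point also carries a Jensen measure of that point. For general uniform algebras the two classes of measures can be far apart, as McKissick's example shows \cite{mckissick}. For the ball and the polydisc we know of no earlier example showing that they have different null sets.

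We prove that the answer is negative, and that a set which is null for all Jensen measures can even be a set of uniqueness. For every bounded domain $D\subset\C^n$ with $C^2$ boundary, $n\ge2$, we construct a compact set of uniqueness $K\subset\partial D$ and a plurisubharmonic function $u$ on $\C^n$ such that
\[
u \text{ is finite and continuous on } D,\qquad u=-\infty \text{ on } K
\]
(Theorem~\ref{smooth}). The set can be taken null for the Hausdorff measure of any prescribed gauge $h(t)=o(t)$. This is optimal in the ball, since sets of length zero are peak sets. The proof replaces a point evaluation by an average of evaluations at finitely many points near the boundary, in the spirit of Brown, Shields and Zeller \cite{bsz}. It then passes a complex hyperplane through each of these points, and iterates.

That potential changes abruptly near the hyperplanes, so one could still hope for a positive answer when $u$ is regular. For the bidisc we rule this out too, by a different construction (Theorem~\ref{bidisc}). There the set lies in $\T^2$, it meets every bi-Lipschitz graph in a null set, and the potential is Lipschitz for the Poincar\'e metric. We use a Riesz product whose factors come from the Rudin--Shapiro type recursion with which Fournier \cite{fournier} interpolated lacunary coefficients.

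Finally, we apply this construction to the Hardy spaces that Lumer \cite{lumer} defined through pluriharmonic majorants. We show that such majorants cannot be replaced by plurisuperharmonic ones (Theorem~\ref{majorants}).

Our results exclude a description of the peak sets by Jensen measures. They do not give another description, and that problem remains open.

\section{Preliminaries on boundary sets}

\subsection{Sets of uniqueness}

We write $\|f\|$ for the supremum norm in $A(D)$ and $\delta_a\in A(D)^*$ for the evaluation at $a$. By Cauchy's estimates, $a\mapsto\delta_a$ is a holomorphic map from $D$ into $A(D)^*$. A probability measure $\nu$ on $\overline D$ \emph{represents} $a$ if $\int f\,d\nu=f(a)$ for every $f\in A(D)$.

Given $a\in D$ and $\eta>0$, we say that a compact set $E\subset\partial D$ \emph{determines $a$ up to $\eta$} if $|f(a)|\le\eta\|f\|$ for every $f\in A(D)$ that vanishes on $E$. Both of our examples are assembled from such sets.

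\begin{remark}\label{glue}
Let $(a_j)$ be a sequence in $D$ in which every point of some countable dense subset of $D$ occurs infinitely often, and let $\xi_0\in\partial D$. Suppose that $E_j\subset\partial D$ is compact, lies within distance $1/j$ of $\xi_0$ and determines $a_j$ up to $1/j$. Then $K=\{\xi_0\}\cup\bigcup_jE_j$ is compact. A function of $A(D)$ that vanishes on $K$ vanishes on a dense subset of $D$, so $K$ is a set of uniqueness.
\end{remark}

\subsection{Plurisubharmonic functions}

A series of plurisubharmonic functions on a domain has a plurisubharmonic sum if it is finite at one point and, on each compact set, its terms are bounded above by a summable sequence of constants. A set is \emph{pluripolar} if some plurisubharmonic function on $\C^n$, not identically $-\infty$, equals $-\infty$ on it.

We recall Bremermann's theorem \cite{bremermann} (see also \cite{sibony}). A continuous plurisubharmonic function on a pseudoconvex domain is, on each compact subset, a uniform limit of functions $\max_{j\le N}c_j\log|f_j|$, with $c_j>0$ and $f_j$ holomorphic on the domain. Let $v$ be continuous on $\overline{\D}{}^2$ and plurisubharmonic in $\D^2$. Applying the theorem to the dilations $v(r\,\cdot)$ and using \eqref{jensen}, we get
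\begin{equation}\label{submean}
v(a)\le\int v\,d\sigma
\end{equation}
for every Jensen measure $\sigma$ of a point $a\in\D^2$. By the maximum principle in each variable, such a function $v$ attains its maximum on $\T^2$.

\subsection{Hausdorff measures}

Throughout the paper $h:(0,\infty)\to(0,\infty)$ is a fixed increasing function with
\[
\lim_{t\to0}h(t)/t=0,
\]
and $\mathcal H^h$ is the associated Hausdorff measure. We call a set \emph{$\varepsilon$-thin} if it is covered by finitely many balls whose diameters $t_i$ satisfy $t_i<\varepsilon$ and $\sum h(t_i)<\varepsilon$. A finite union of rectifiable curves is covered by $O(1/t)$ open balls of diameter $t$, so it has an $\varepsilon$-thin neighbourhood for every $\varepsilon>0$. A set that is $\varepsilon$-thin for every $\varepsilon$ is $\mathcal H^h$-null. For $h(t)=t/\log(e+1/t)$, such a set has Hausdorff dimension at most one.

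\section{Domains with smooth boundary}

The following result applies in particular to the ball and to all strictly pseudoconvex domains.

\begin{theorem}\label{smooth}
Let $n\ge2$ and let $D\subset\C^n$ be a bounded domain with $C^2$ boundary. There is a compact set of uniqueness $K\subset\partial D$ with the following properties.
\begin{enumerate}
\item\label{s1} There is a plurisubharmonic function on $\C^n$ which is finite and continuous on $D$ and equals $-\infty$ on $K$.
\item\label{s2} $\sigma(K)=0$ for every Jensen measure $\sigma$ of every point of $D$.
\item\label{s3} $\mathcal H^h(K)=0$.
\end{enumerate}
In particular, $K$ is not a peak set.
\end{theorem}

We begin by choosing the part of the boundary in which we work. Let $\xi_0$ be a point of $\overline D$ at which $|z|$ is largest. The principal curvatures of $\partial D$ at $\xi_0$ are positive, so on some open ball $B$ centred at $\xi_0$ the domain has a strictly convex defining function $\varrho$. Then $D\cap B$ is convex. For $\xi\in\partial D\cap B$ put
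\[
\ell_\xi(z)=\sum_{j=1}^n\frac{\partial\varrho}{\partial z_j}(\xi)\,(z_j-\xi_j).
\]
By strict convexity, $\re\ell_\xi<0$ on $(\overline D\cap B)\setminus\{\xi\}$. By the choice of $\xi_0$ we also have $\re\ell_{\xi_0}<0$ on the compact set $\overline D\setminus B$, and this persists for $\xi$ near $\xi_0$. Hence there is an open set $\Omega$, with $\xi_0\in\Omega\subset B$, such that
\begin{equation}\label{exposed}
\re\ell_\xi<0\ \text{ on }\overline D\setminus\{\xi\}\qquad\text{for every }\xi\in\partial D\cap\Omega .
\end{equation}

Write $L_k=\{z\in D:\dist(z,\partial D)\ge1/k\}$. Given an open set $O\subset\Omega$, we say that a point $b\in D$ is \emph{$(O,k)$-good} if there is a complex hyperplane $H$ through $b$ with $H\cap\overline D\subset O\setminus L_k$.

\begin{lemma}\label{good}
Let $O\subset\Omega$ be open and $k\in\mathbb N$.
\begin{enumerate}
\item Every $\xi\in\partial D\cap O$ has a neighbourhood whose points in $D$ are all $(O,k)$-good.
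\item If $b$ is $(O,k)$-good, with hyperplane $H$, then there is a continuous map $\varphi_b:\overline\D\to H\cap\overline D$ that sends $\D$ holomorphically into $D$, such that $\varphi_b(0)=b$ and $\varphi_b(\T)$ is a rectifiable curve in $\partial D\cap O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $\overline D\setminus(O\setminus L_k)$ does not contain $\xi$, so by \eqref{exposed} we have $\re\ell_\xi\le-c$ on it for some $c>0$. If $b\in D$ and $\re\ell_\xi(b)>-c$, then the hyperplane $\{\ell_\xi=\ell_\xi(b)\}$ misses this set. This proves the first statement.

Since $n\ge2$, the hyperplane $H$ contains a complex line through $b$. Its intersection with $D$ lies in $B$, so it is a bounded convex plane domain. The boundary of this plane domain is a rectifiable Jordan curve in $\partial D\cap O$. We take as $\varphi_b$ a Riemann map with $\varphi_b(0)=b$, which extends continuously to $\overline\D$.
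\end{proof}

The main step is the following.

\begin{proposition}\label{piece}
Let $O\subset\Omega$ be an open set that meets $\partial D$, let $a\in D$ and let $\eta>0$. There is a compact set $E\subset\partial D\cap O$ which determines $a$ up to $\eta$ and has the properties \ref{s1}--\ref{s3} of Theorem~\ref{smooth}.
\end{proposition}

\begin{proof}
Put $O_0=O$. By Lemma~\ref{good}, the $(O_0,1)$-good points contain a non-empty open subset of $D$. If $\Phi\in A(D)^{**}$ annihilates $\delta_b$ for all these points, then the holomorphic function $z\mapsto\Phi(\delta_z)$ vanishes identically. By the Hahn--Banach theorem there is therefore a finite combination $\Lambda_1$ of evaluations at $(O_0,1)$-good points with $\|\Lambda_1-\delta_a\|\le\eta/2$. Let $c$ be the sum of the moduli of its coefficients.

We now proceed by induction. Suppose that we have an open set $O_{k-1}\subset\Omega$ and a finite sum
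\[
\Lambda_k=\sum_ic_i\delta_{b_i},\qquad\sum_i|c_i|=c,
\]
in which every $b_i$ is $(O_{k-1},k)$-good. Let $H_i$ and $\varphi_i$ be the hyperplane and the disc of $b_i$, and put $S_k=\bigcup_i\varphi_i(\T)$. By the maximum principle,
\begin{equation}\label{maxS}
|\Lambda_k(f)|\le c\,\max_{S_k}|f|\qquad\text{for } f\in A(D).
\end{equation}
Let $g_k$ be a polynomial whose zero set is $\bigcup_iH_i$, normalized so that $|g_k|\le1$ on $\overline D$. It has no zeros on $L_k$, so we can choose $\varepsilon_k>0$ such that
\begin{equation}\label{eps}
\varepsilon_k\log|g_k|\ge-2^{-k}\ \text{ on }L_k,\qquad \varepsilon_k\log|g_k|\le2^{-k}\ \text{ on }\{|z|\le k\}.
\end{equation}
The set $S_k$ is a finite union of rectifiable curves in $O_{k-1}$ on which $g_k$ vanishes. Hence it has an open neighbourhood $O_k$ such that $\overline{O_k}\subset O_{k-1}$, the set $\overline{O_k}$ is $2^{-k}$-thin, and
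\begin{equation}\label{minusone}
\varepsilon_k\log|g_k|\le-1\quad\text{on }\overline{O_k}.
\end{equation}

By Lemma~\ref{good} and the compactness of $S_k$, there is $r<1$ such that every point $\varphi_i(r\lambda)$, with $\lambda\in\T$, is $(O_k,k+1)$-good. The Taylor coefficients of $f\circ\varphi_i$ are bounded by $\|f\|$, and so
\[
\Big|f(b_i)-\frac1N\sum_{l=1}^Nf\big(\varphi_i(re^{2\pi \mathrm{i}l/N})\big)\Big|\le\frac{r^N}{1-r^N}\,\|f\|
\]
for all $f\in A(D)$ and $N\in\mathbb N$. We obtain $\Lambda_{k+1}$ from $\Lambda_k$ by replacing each $\delta_{b_i}$ with this average, where $N$ is so large that $\|\Lambda_{k+1}-\Lambda_k\|\le2^{-k-1}\eta$. The sum of the moduli of the coefficients is still $c$. This completes the induction.

Let $E=\partial D\cap\bigcap_k\overline{O_k}$. If $f\in A(D)$ vanishes on $E$, then by compactness the maximum of $|f|$ on $\partial D\cap\overline{O_k}$ tends to $0$. By \eqref{maxS} this gives $\Lambda_k(f)\to0$. Since $\|\Lambda_k-\delta_a\|\le\eta$ for all $k$, the set $E$ determines $a$ up to $\eta$.

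Consider next
\[
u=\sum_{k=1}^\infty\max\{\varepsilon_k\log|g_k|,-1\}.
\]
By \eqref{eps}, this function is plurisubharmonic on $\C^n$ and the series converges uniformly on compact subsets of $D$. By \eqref{minusone}, $u=-\infty$ on $E$. This gives \ref{s1}. If $\sigma$ is a Jensen measure of $z\in D$ and $k$ is so large that $z\in L_k$, then
\[
\sigma(E)\le-\varepsilon_k\int\log|g_k|\,d\sigma\le-\varepsilon_k\log|g_k(z)|\le2^{-k},
\]
which gives \ref{s2}. Finally, $E$ is $2^{-k}$-thin for every $k$, which gives \ref{s3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Proposition~\ref{piece} provides sets $E_j$ as in Remark~\ref{glue}, together with their potentials $u_j$. Then $K=\{\xi_0\}\cup\bigcup_jE_j$ is a compact set of uniqueness and $\mathcal H^h(K)=0$. By \eqref{exposed}, the function $\ell_{\xi_0}$ vanishes at $\xi_0$ and has no zeros in $D$. So \eqref{jensen} shows that no Jensen measure of a point of $D$ charges $\xi_0$, and \ref{s2} follows. For \ref{s1} we take $\log|\ell_{\xi_0}|+\sum_jt_ju_j$, where $t_j>0$ is so small that $t_ju_j\le2^{-j}$ on $\{|z|\le j\}$ and $t_j|u_j|\le2^{-j}$ on $L_j$.
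\end{proof}

\section{The bidisc}

We denote the points of $\overline\D{}^2$ by $(z,w)$ and the Haar measure of $\T^2$ by $\mu$. Put $\rho_1=1-|z|^2$ and $\rho_2=1-|w|^2$. For a tangent vector $\xi=(\xi_1,\xi_2)$ we write
\[
\beta_1=\frac{|\xi_1|^2}{\rho_1^2},\qquad\beta_2=\frac{|\xi_2|^2}{\rho_2^2},\qquad\beta=\beta_1+\beta_2 .
\]
Thus $\beta$ is the Poincar\'e metric of $\D^2$, and we denote its distance by $d$. The letter $C$ stands for absolute constants, which may change from line to line. A function $\gamma$ on a compact interval $I$ is \emph{bi-Lipschitz} if, for some $L\geq1$,
\begin{equation}\label{bilip}
L^{-1}|x-x'|\le|\gamma(x)-\gamma(x')|\le L|x-x'|\qquad\text{for } x,x'\in I.
\end{equation}

\begin{theorem}\label{bidisc}
There is a $\sigma$-compact set $X\subset\T^2$ with the following properties.
\begin{enumerate}
\item\label{b1} $X$ carries a representing measure of the origin, and it contains a compact set of uniqueness for $A(\D^2)$.
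\item\label{b2} There is a plurisubharmonic function $u\le0$ on $\D^2$, Lipschitz with respect to $d$, which tends to $-\infty$ at every point of $X$.
\item\label{b3} $\sigma(X)=0$ for every Jensen measure $\sigma$ of every point of $\D^2$.
\item\label{b4} For every bi-Lipschitz $\gamma$, the set $\{x\in I:(e^{ix},e^{i\gamma(x)})\in X\}$ has measure zero.
\item\label{b5} $X$ is pluripolar in $\C^2$ and $\mathcal H^h(X)=0$.
\end{enumerate}
\end{theorem}

The proof rests on the polynomials
\[
Z_m=\frac1{\sqrt m}\sum_{e=1}^m\re\theta_e,\qquad\text{where }\ \theta_e=z^{2^e}\,\overline w^{\,2^{m+1-e}} .
\]
The exponent of $z$ increases with $e$ while that of $\overline w$ decreases. We will see that a representing measure can correlate with all the $\theta_e$ at once, and that Jensen measures and curves cannot.

The \emph{degree} of a trigonometric polynomial is the largest value of $\max\{|p|,|q|\}$ for $(p,q)$ in its spectrum. We call a trigonometric polynomial $R$ \emph{admissible} if $R\ge0$, $\int R\,d\mu=1$, and $pq<0$ for every non-zero $(p,q)$ in its spectrum. We write $G^{[M]}(z,w)=G(z^M,w^M)$.

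\begin{lemma}\label{block}
For every $m$ there is an admissible polynomial $P_m$, of degree at most $2^m$, such that
\[
\int Z_mP_m\,d\mu=\frac14\qquad\text{and}\qquad\int\Big(Z_m-\frac14\Big)^2P_m\,d\mu\le1 .
\]
\end{lemma}

\begin{proof}
Let $\tau=m^{-1/2}$, and let $Q$ be the upper right entry of the product
\[
\begin{pmatrix}1&\tau\theta_1\\-\tau\overline{\theta_1}&1\end{pmatrix}\cdots\begin{pmatrix}1&\tau\theta_m\\-\tau\overline{\theta_m}&1\end{pmatrix}
\]
on $\T^2$. Each factor is $\sqrt{1+\tau^2}$ times a unitary matrix, so $|Q|\le(1+1/m)^{m/2}<2$. Multiplying out,
\[
Q=\sum_{l\ge0}(-1)^l\tau^{2l+1}\sum_{e_0<\dots<e_{2l}}\theta_{e_0}\overline{\theta_{e_1}}\,\theta_{e_2}\cdots\overline{\theta_{e_{2l-1}}}\,\theta_{e_{2l}} .
\]
Each of these monomials is of the form $z^p\overline w^{\,q}$, where $p$ and $q$ are alternating sums of an odd number of terms of a strictly monotone sequence of powers of two. Hence $1\le p,q\le2^m$. It follows that $P_m=1+\frac12\re Q$ is admissible, has degree at most $2^m$ and satisfies $P_m\le2$.

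If $l\ge1$, then $p/2^{e_0}$ is an odd integer larger than $1$, so $p$ is not a power of two. Only the terms with $l=0$ can therefore correlate with $Z_m$, and
\[
\int Z_mP_m\,d\mu=\frac12\int Z_m^2\,d\mu=\frac14 .
\]
The variance of $Z_m$ with respect to $P_m\,d\mu$ is at most $2\int Z_m^2\,d\mu=1$.
\end{proof}

Admissible polynomials can be combined into Riesz products in the usual way.

\begin{lemma}\label{riesz}
Let $R_j$ be admissible polynomials of degree at most $d_j\geq 1$, and let $M_j$ be positive integers with
\begin{equation}\label{growth}
M_{j+1}>6\sum_{i\le j}d_iM_i .
\end{equation}
For each $s$, the measures $\prod_{j=s}^JR_j^{[M_j]}\,d\mu$ converge weak-star, as $J\to\infty$, to a probability measure $\nu_s$ with the following properties.
\begin{enumerate}
\item\label{r1} If $G_s,\dots,G_J$ are trigonometric polynomials and $G_j$ has degree at most $2d_j$, then
\[
\int\prod_{j=s}^JG_j^{[M_j]}\,d\nu_s=\prod_{j=s}^J\int G_jR_j\,d\mu .
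\]
\item\label{r2} If $f\in A(\D^2)$ and $G$ is a trigonometric polynomial of degree at most $M_s/2$, then $\int fG\,d\nu_s=\int fG\,d\mu$. In particular, $\nu_s$ represents the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sum $\alpha=\sum_{j=s}^JM_j\alpha_j$, with $\alpha_j\in\mathbb Z^2$ and $\|\alpha_j\|_\infty\le3d_j$. Suppose that $j$ is the last index with $\alpha_j\ne0$. By \eqref{growth}, the earlier terms contribute less than $M_j/2$ to each coordinate. So if a coordinate of $\alpha_j$ is non-zero, the same coordinate of $\alpha$ has the same sign and has modulus larger than $M_j/2$. In particular $\alpha\neq0$.

It follows that the mean of $\prod_j(G_jR_j)^{[M_j]}$ is the product of the means of its factors. It also follows that each Fourier coefficient of the partial products is eventually constant. This gives the convergence and \ref{r1}.

The same observation shows that every non-zero $(p,q)$ in the spectrum of $\nu_s$ has $pq<0$ and $|p|,|q|>M_s/2$. If $f$ is a polynomial, both coordinates of every frequency of $fG$ are at least $-M_s/2$. So only the constant term of $fG$ contributes to $\int fG\,d\nu_s$, and \ref{r2} follows by density.
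\end{proof}

In the next two lemmas $M_1,\dots,M_m$ are powers of two with $M_{j+1}>2^mM_j$, and
\begin{equation}\label{W}
W=\frac1m\sum_{j=1}^mZ_m^{[M_j]}=m^{-3/2}\sum_{(a,b)\in\mathcal P}\re\big(z^a\overline w^{\,b}\big),\qquad E=\{\zeta\in\T^2:W(\zeta)\ge1/8\}.
\end{equation}
Here $\mathcal P$ consists of the $m^2$ pairs $(2^eM_j,\,2^{m+1-e}M_j)$ with $1\le e,j\le m$. Their first coordinates are distinct powers of two, all at least $2$, and so are their second coordinates. The $m$ pairs with a given $j$ have the same product $ab=N_j:=2^{m+1}M_j^2$. The formula \eqref{W} defines $W$ on all of $\overline\D{}^2$.

\begin{lemma}\label{potential}
There is a continuous function $v\le0$ on $\overline\D{}^2$, plurisubharmonic in $\D^2$, such that $v\le-1$ on $E$ and
\[
v(0)\ge-\frac C{\sqrt m},\qquad|v(x)-v(y)|\le\frac C{\sqrt m}\,d(x,y)\quad\text{for } x,y\in\D^2 .
\]
\end{lemma}

\begin{proof}
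For a smooth real function $g$, let $\partial g=g_z\xi_1+g_w\xi_2$ and let $\mathcal Lg$ be its Levi form at $\xi$. Put
\[
\psi(t)=\exp(-t^{1/4}),\qquad\kappa(t)=t^{1/4}\exp(-t^{1/4}).
\]
Let $t$ be a positive multiple of $\rho_1$, of $\rho_2$ or of $\rho_1\rho_2$, and let $\beta'$ be $\beta_1$, $\beta_2$ or $\beta$ respectively. The function $g=t^{1/4}$ satisfies $\mathcal L\log g=-\beta'/4$ and $|\partial\log g|^2\le\beta'/8$. Hence
\[
\mathcal Lg=g\,\big(\mathcal L\log g+|\partial\log g|^2\big)\le-g\beta'/8 .
\]
Since $\psi(t)=e^{-g}$, we get
\begin{equation}\label{levipsi}
\mathcal L\,\psi(t)\ge\tfrac18\,\kappa(t)\,\beta',\qquad|\partial\,\psi(t)|\le\sqrt{\beta'} .
\end{equation}
Define
\[
\Psi=m^{-3}\sum_{(a,b)\in\mathcal P}\big(\psi(a\rho_1)+\psi(b\rho_2)-2\big)+m^{-3/2}\sum_{j=1}^m\big(\psi(N_j\rho_1\rho_2)-1\big).
\]
This function is continuous on $\overline\D{}^2$ and satisfies $-3m^{-1/2}\le\Psi\le0$. By \eqref{levipsi}, $|\partial\Psi|\le3m^{-1/2}\sqrt\beta$. We claim that
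\begin{equation}\label{claim}
|\partial W|^2+|\mathcal LW|\le C\,\mathcal L\Psi,\qquad|\partial W|\le Cm^{-3/2}\sqrt\beta .
\end{equation}
We will use that $|z|^{a-1}\le e^{-a\rho_1/4}$ and $|w|^{b-1}\le e^{-b\rho_2/4}$ for $a,b\ge2$.

For the gradient, we have
\[
|\partial W|\le m^{-3/2}\big(S_1\sqrt{\beta_1}+S_2\sqrt{\beta_2}\big),\qquad S_1=\sum_{\mathcal P}a\rho_1e^{-a\rho_1/4},\quad S_2=\sum_{\mathcal P}b\rho_2e^{-b\rho_2/4}.
\]
Since the exponents are distinct powers of two, $S_1\le C$ and $S_2\le C$. This is the second inequality in \eqref{claim}. Moreover $ye^{-y/4}\le C\kappa(y)$ for $y>0$, so that $S_1^2\le CS_1\le C\sum_{\mathcal P}\kappa(a\rho_1)$, and similarly for $S_2$. By \eqref{levipsi} we obtain $|\partial W|^2\le C\mathcal L\Psi$.

For the Levi form, note that
\[
\mathcal L\re(z^a\overline w^{\,b})=\re\big(ab\,z^{a-1}\overline w^{\,b-1}\xi_1\overline{\xi_2}\big)\qquad\text{and}\qquad|\xi_1\xi_2|\le\rho_1\rho_2\,\beta .
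\]
Fix $j$ and put $t=N_j\rho_1\rho_2$. For the pairs with this $j$, the number $y=a\rho_1$ runs through part of a geometric progression of ratio $2$, and $b\rho_2=t/y$. Since $y+t/y\ge2\sqrt t$, these pairs contribute to $m^{3/2}|\mathcal LW|$ at most
\begin{align*}
t\beta\sum_ye^{-(y+t/y)/4}&\le t\beta\,e^{-\sqrt t/4}\sum_ye^{-(y+t/y)/8}\le8t\beta\,e^{-\sqrt t/4}\sum_y\min\Big\{\frac1y,\frac yt\Big\}\\
&\le32\sqrt t\,e^{-\sqrt t/4}\beta\le C\kappa(t)\beta .
\end{align*}
Summing over $j$ and using \eqref{levipsi} we get $|\mathcal LW|\le C\mathcal L\Psi$, and \eqref{claim} is proved.

Fix now a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1/8,\infty)$. By \eqref{claim},
\[
\mathcal L\,\chi(W)=\chi'(W)\,\mathcal LW+\chi''(W)\,|\partial W|^2\le C_0\,\mathcal L\Psi
\]
for an absolute constant $C_0$. So $v=C_0\Psi-\chi(W)$ is plurisubharmonic. Clearly $v\le0$, and $v\le-1$ on $E$. Since $W(0)=0$, we have $v(0)\ge-3C_0m^{-1/2}$. Finally $|\partial v|\le Cm^{-1/2}\sqrt\beta$, which gives the Lipschitz estimate.
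\end{proof}

\begin{lemma}\label{curves}
For every bi-Lipschitz $\gamma$ there is a constant $C_\gamma$ such that the set $\{x\in I:(e^{ix},e^{i\gamma(x)})\in E\}$ has measure at most $C_\gamma/m$.
\end{lemma}

\begin{proof}
Let $L$ be as in \eqref{bilip}. Along the graph we write $W=\re(W'+W''+W''')$, where $W'$ collects the terms $m^{-3/2}e^{i(ax-b\gamma(x))}$ with $a\ge m^2b$, and $W''$ collects those with $b\ge m^2a$. Since $a/b=2^{2e-m-1}$, for each $j$ at most $2\log_2m+1$ terms are left for $W'''$. Hence $|W'''|\le(2\log_2m+1)m^{-1/2}$. We may assume that $m$ is so large that this is less than $1/24$.

Let $(a,b)$ and $(a',b')$ be two pairs that occur in $W'$, with $a>a'$. Then $a-a'\ge a/2$ and $|b-b'|\le a/m^2$. Integration by parts gives
\[
\Big|\int_Ie^{i(a-a')x}e^{-i(b-b')\gamma(x)}\,dx\Big|\le\frac{2+L|I|\,|b-b'|}{a-a'}\le\frac4a+\frac{2L|I|}{m^2}.
\]
There are at most $m^2$ terms in $W'$, and $\sum1/a\le1$. Therefore
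\[
\int_I|W'|^2\,dx\le m^{-3}\big(m^2|I|+8m^2+2L|I|m^2\big)=\frac{|I|+8+2L|I|}{m}.
\]
The same argument, applied to $\gamma^{-1}$ in the variable $y=\gamma(x)$, shows that $\int_I|W''|^2\,dx\le C_\gamma/m$. On the set in the statement either $|W'|\ge1/24$ or $|W''|\ge1/24$, and Chebyshev's inequality ends the proof.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{bidisc}]
We choose the sequences $(R_j)$ and $(M_j)$ of Lemma~\ref{riesz} in stages, always taking as $M_j$ a power of two that satisfies \eqref{growth}.

Stage $k$ begins with $m=4^k$ consecutive factors equal to $P_m$, for which $d_j=2^m$. Their dilation parameters define, through \eqref{W}, a function $W_k$ and a set $E_k$. Let $v_k$ be the function given by Lemma~\ref{potential}. Then
\begin{equation}\label{vk}
|v_k(x)|\le C\,2^{-k}\big(1+d(0,x)\big)\qquad\text{for } x\in\D^2 .
\end{equation}
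The stage ends with one more factor, whose dilation parameter we call $n_k$. We fix $n_k$ first. The set $\{z^{n_k}=w^{n_k}\}\cap\T^2$ is a finite union of circles, so we can choose $0<\eta_k\le\exp(-2^kn_k)$ such that
\[
F_k=\{(z,w)\in\T^2:|z^{n_k}-w^{n_k}|\le\eta_k\}
\]
is $2^{-k}$-thin. As the last factor we take the Fej\'er kernel
\[
R=\sum_{|l|\le N}\Big(1-\frac{|l|}{N+1}\Big)(z\overline w)^l ,
\]
which is admissible and has degree $N$. We choose $N$ so large that $\int|z-w|^2R\,d\mu=2/(N+1)\le2^{-k}\eta_k^2$.

Define
\[
X=\bigcup_{l\ge1}\ \bigcap_{k\ge l}\,(E_k\cap F_k).
\]

\ref{b1} Fix $s$, and suppose that all the indices of stage $k$ are at least $s$. By Lemmas~\ref{block} and~\ref{riesz}, with respect to $\nu_s$ the function $W_k$ is the average of $4^k$ uncorrelated functions, each of mean $1/4$ and variance at most $1$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
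\nu_s\{W_k<3/16\}\le256\cdot4^{-k}.
\end{equation}
In the same way $\nu_s(\T^2\setminus F_k)\le2^{-k}$. By the Borel--Cantelli lemma, $\nu_s(X)=1$ for every $s$. So $X$ carries the representing measure $\nu_1$.

By Remark~\ref{glue}, applied at any point of $X$, it remains to show the following. For every non-empty open $V\subset\T^2$, every $a\in\D^2$ and every $\eta>0$, some compact subset of $X\cap V$ determines $a$ up to $4\eta$.

Let $Y\subset L^1(\mu)$ be the span of the continuous functions with compact support in $V$ and of the monomials $z^pw^q$ with $p>0$ or $q>0$. A bounded function $g$ with $\int gy\,d\mu=0$ for all $y\in Y$ belongs to $H^\infty(\T^2)$ and vanishes on $V$. Since a non-zero function of $H^\infty(\T^2)$ has an integrable logarithm \cite[Theorem~3.3.5]{rudinpoly}, we get $g=0$. Thus $Y$ is dense. The monomials in $Y$ annihilate $A(\D^2)$, so by approximating the Poisson kernel of $a$ we find a continuous function $\phi$, with compact support in $V$, such that
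\[
\Big|f(a)-\int f\phi\,d\mu\Big|\le\eta\|f\|\qquad\text{for } f\in A(\D^2).
\]
Take a trigonometric polynomial $G$ with $\|G-\phi\|_\infty\le\eta$, and then $s$ such that $G$ has degree at most $M_s/2$. By Lemma~\ref{riesz},
\[
\Big|f(a)-\int f\phi\,d\nu_s\Big|\le3\eta\|f\|\qquad\text{for } f\in A(\D^2).
\]
Since $\nu_s(X)=1$, there is a compact subset of $X\cap V$ outside which the integral of $|\phi|$ with respect to $\nu_s$ is at most $\eta$. This set determines $a$ up to $4\eta$.

\ref{b2} Let $u=\sum_kv_k$. By Lemma~\ref{potential} and \eqref{vk}, the series converges locally uniformly in $\D^2$ to a Lipschitz plurisubharmonic function $u\le0$. If $\zeta\in X$, then $v_k(\zeta)\le-1$ for all large $k$. Since the $v_k$ are continuous on $\overline\D{}^2$ and non-positive,
\[
\limsup_{x\to\zeta}u(x)\le\inf_l\sum_{k\le l}v_k(\zeta)=-\infty .
\]

\ref{b3} If $\sigma$ is a Jensen measure of $a\in\D^2$, then \eqref{submean} and \eqref{vk} give
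\[
\sigma(E_k)\le-\int v_k\,d\sigma\le-v_k(a)\le C\,2^{-k}\big(1+d(0,a)\big).
\]
Hence $\bigcap_{k\ge l}E_k$ is $\sigma$-null for every $l$.

\ref{b4} This follows in the same way from Lemma~\ref{curves}.

\ref{b5} Each set $\bigcap_{k\ge l}F_k$ is $\varepsilon$-thin for every $\varepsilon$, so $\mathcal H^h(X)=0$. Consider the series
\[
\sum_{k=1}^\infty\frac{2^{-k}}{n_k}\log\frac{|z^{n_k}-w^{n_k}|}{2}.
\]
Its $k$-th term is at most $2^{-k}\log^+\max\{|z|,|w|\}$, and the sum is finite at $(1,0)$. So the sum is plurisubharmonic on $\C^2$. By the choice of $\eta_k$, the $k$-th term is at most $-1$ on $F_k$, and therefore the sum equals $-\infty$ on $X$.
\end{proof}

\begin{remark}
Let $K\subset X$ be a compact set of uniqueness and let $n>2$. Fixing the last $n-2$ variables, we see that $K\times\T^{n-2}$ is a set of uniqueness for $A(\D^n)$. It is pluripolar. It is also null for every Jensen measure of a point of $\D^n$, because the projection of such a measure onto the first two coordinates is again a Jensen measure.
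\end{remark}

\begin{remark}
The image of $\nu_1$ under $(z,w)\mapsto(z,\overline w)$ is a singular probability measure whose Poisson integral is pluriharmonic. It is therefore a Clark measure of an inner function on $\D^2$ (see \cite{doubtsov}). By Theorem~\ref{bidisc}, it is carried by a set that meets every bi-Lipschitz graph in a null set. In contrast, the Clark measures of rational inner functions on $\D^2$ live on finitely many analytic curves \cite{abbcs,bcs}.
\end{remark}

\section{Pluriharmonic majorants}

A subharmonic function on the disc has a harmonic majorant as soon as it has a superharmonic one. Lumer's Hardy space of exponent $p$ on a domain of $\C^n$ consists of the holomorphic functions $f$ for which $|f|^p$ has a pluriharmonic majorant (see \cite{lumer} and \cite[Section~7.4]{rudinball}). On the bidisc, a plurisuperharmonic majorant does not suffice for any $p$, even if it majorizes a much larger function.

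\begin{theorem}\label{majorants}
There is a holomorphic function $f$ on $\D^2$ such that $e^{|f|}$ has a continuous plurisuperharmonic majorant, while $\log^+|f|$ has no pluriharmonic majorant.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{bidisc} and put $E_k'=\{\zeta\in\T^2:W_k(\zeta)\ge3/16\}$. By \eqref{cheb}, $\nu_1(E_k')\ge1/2$ for $k\ge5$.

We construct polynomials $f_j$ and radii $r_j$ by induction, starting from $r_0=1/2$. At step $j$ put
\[
\lambda_j=e^j+3+\sum_{i<j}\|f_i\|,\qquad T_j=\exp\big(2^j(\lambda_j+1)\big),
\]
and choose $k_j\ge5$ with $2^{-k_j}T_j\le1$. Take a continuous function from $\T^2$ to $[0,\lambda_j]$ that equals $\lambda_j$ on $E'_{k_j}$ and vanishes outside $E_{k_j}$, and approximate it uniformly within $2^{-j}$ by a trigonometric polynomial. Multiplying by a high power of $zw$, we get an analytic polynomial $f_j$ such that
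\begin{equation}\label{fj}
|f_j|\le\lambda_j+1\ \text{ on }\T^2,\qquad|f_j|\le2^{-j}\ \text{ on }\T^2\setminus E_{k_j},\qquad|f_j|\ge\lambda_j-1\ \text{ on }E'_{k_j},
\end{equation}
and such that $|f_j|\le2^{-j}$ on $r_{j-1}\overline\D{}^2$. Finally, choose $r_j\in(r_{j-1},1)$ with $r_j>1-1/j$ and $|f_j(r_j\zeta)|\ge\lambda_j-2$ for all $\zeta\in E'_{k_j}$.

The series $f=\sum_jf_j$ converges locally uniformly in $\D^2$. For $\zeta\in E'_{k_j}$ we have
\[
|f(r_j\zeta)|\ge\lambda_j-2-\sum_{i<j}\|f_i\|-\sum_{i>j}2^{-i}\ge e^j .
\]
Suppose that $U$ is a pluriharmonic majorant of $\log^+|f|$. Then $U\geq0$, and $U(r_j\,\cdot)$ is the real part of a function of $A(\D^2)$. Since $\nu_1$ represents the origin,
\[
U(0)=\int U(r_j\zeta)\,d\nu_1(\zeta)\ge j\,\nu_1(E'_{k_j})\ge\frac j2
\]
for every $j$, which is impossible.

On the other hand, \eqref{fj} and Lemma~\ref{potential} show that
\[
\exp(2^j|f_j|)+T_jv_{k_j}\le e
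\]
on $\T^2$. The left-hand side is continuous on $\overline\D{}^2$ and plurisubharmonic in $\D^2$, so the inequality holds on all of $\D^2$. By the convexity of the exponential,
\[
e^{|f|}\le\sum_{j=1}^\infty2^{-j}\exp(2^j|f_j|)\le e-\sum_{j=1}^\infty2^{-j}T_jv_{k_j}.
\]
By \eqref{vk} and the choice of $k_j$, the last series converges locally uniformly. So the right-hand side is a continuous plurisuperharmonic function.
\end{proof}

\end{document}
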